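# Sharp communication–accuracy trade-offs for distributed sparse multicategory discriminant analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk of distributed sparse multicategory discriminant analysis as a function of the total number of bits sent, when the unknown covariance is well conditioned. The protocol needs only two observations per class on each machine. With many machines, the centralized rate costs $\Theta(MD/\log(eD/s))$ bits, where $M$ is the number of machines and the discriminant matrix has $D$ entries, $s$ of them nonzero. A second theorem keeps the weaker covariance assumption and the message size of Chen and Sun (2022), and improves their rate, sample size condition and number of rounds.

## 1. Setting and previous results

There are $M$ machines and $K\ge2$ classes. Each machine holds $b\ge2$ observations from each class, all independent. Put $n=Kb$ and $N=Mn$. An observation from class $k$ is
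$$x=\mu_k+\Sigma^{1/2}z\in\mathbb R^d .$$
Here $\Sigma\succ0$ is unknown, and $z$ is centered and isotropic with $\mathbb E e^{\langle v,z\rangle}\le e^{\sigma^2\|v\|_2^2/2}$ for all $v$. The target is
$$W^*=\Sigma^{-1}U,\qquad U=(\mu_1-\bar\mu,\dots,\mu_{K-1}-\bar\mu),\qquad \bar\mu=\tfrac1K\textstyle\sum_k\mu_k .$$
It has $D=d(K-1)$ entries, of which at most $s$ are nonzero. Write $u_k,w_k^*$ for the columns of $U,W^*$, and set
$$\|v\|_\Sigma^2=v^\top\Sigma v,\qquad L=\log(eD/s).$$
Let $\Delta$ be an upper bound on the Mahalanobis separations $\|w_k^*\|_\Sigma$.

**The result to be improved.** Chen and Sun [1] assume bounded variances, which we normalize to $\Sigma_{jj}\le1$. They also assume the restricted eigenvalue condition RE$(\kappa_0,s)$:
$$\|v\|_\Sigma^2\ge\kappa_0\|v\|_2^2\quad\text{whenever }\|v_{S^c}\|_1\le3\|v_S\|_1\text{ for some }|S|\le s .$$
They use the surrogate loss iteration of [2, 3], in which every machine sends $D$ real numbers per round. At fixed confidence, their main theorem gives
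$$\|\hat W-W^*\|_F^2\lesssim\frac{(K+\|W^*\|_{1,1}^2)\,s\log(dMK)}{\kappa_0^2N}\qquad\text{if}\quad n\gtrsim\frac{s^2\log(dM)}{\kappa_0^2},\tag{1}$$
where $\|\cdot\|_{1,1}$ is the entrywise $\ell_1$ norm. The number of rounds grows logarithmically with $M$, and each penalty depends on the unknown error of the previous iterate. To my knowledge, (1) is the best existing guarantee for this distributed multicategory problem.

**The best related results.**

- For $K=2$, Tian and Gu [4] reach a centralized rate in one round, under an upper bound on $M$.
- For centralized Gaussian data, well-conditioned $\Sigma$ and fixed $K$, Cai and Zhang [5] obtain the rate $\Delta\sqrt{s\log d/N}$ for $\Delta\gtrsim1$, with a matching lower bound for two classes.
- For sparse regression, gradient methods need no local sample size condition [6]. They exchange real $d$-vectors for logarithmically many rounds.
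- For a sparse Gaussian mean with known identity covariance, the trade-off between bits and risk is known up to logarithmic factors [7, 8].
- For the sparse mean of a product distribution on $\{\pm1\}^d$, with one observation per machine, the trade-off is known up to constants [9].

The last two results concern a mean, whose coordinates can be estimated separately. Here each entry of $W^*$ depends on an unknown dense covariance, which is in general too large to transmit.

## 2. New results

We use the blackboard model of [8]. Machines write bits on a public board and may use private coins. The board and a public random seed determine who writes next, when the protocol stops, and its output.

Let $\mathcal P$ be the class of all models in Section 1 for which the spectrum of $\Sigma$ lies in $[1/\kappa,\kappa]$. Define
$$\mathcal R(B)=\inf\ \sup_{\mathcal P}\ \mathbb E\|\hat W-W^*\|_F^2,$$
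where the infimum is over protocols that write at most $B$ bits in expectation under every model in $\mathcal P$. Let $\mathcal R(\infty)$ be the centralized minimax risk.

**Theorem 1.** Fix $\sigma,\kappa\ge1$. There are constants $c,C>0$, depending only on $\sigma,\kappa$, such that the following holds. Suppose $2\le s\le D$, $N\ge CKL\log K$ and $CD\log N\le B\le\infty$. Put
$$\psi=s\Big(\frac LN+\frac D{nB}\Big).$$

**(a)** $\mathcal R(B)\le C\min\{(K+\Delta^2)\psi,\ (s\wedge K)\Delta^2\}$. The protocol runs in polynomial time and uses $O(\log N\,\log 2L)$ rounds. If $sL\log N\le D$, the bound also holds in a star network where every bit is charged, in both directions and for every recipient.

**(b)** $\mathcal R(B)\ge c\min\{K\psi,\ (s\wedge K)\Delta^2\}$.

**(c)** If $s\ge K^2$, $n\ge\log 2M$ and $\kappa\ge4$, then $\mathcal R(B)\ge c\Delta^2\min\{\psi,1\}$.

Consequently,
$$\boxed{\ \mathcal R(B)\asymp\min\Big\{(K+\Delta^2)\,s\Big(\frac{\log(eD/s)}N+\frac D{nB}\Big),\ (s\wedge K)\Delta^2\Big\}\ }$$
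whenever $\Delta^2=O(K)$. The same formula holds for every $\Delta$ if $\psi\le1$ and the conditions of (c) hold. The second term of the minimum is attained by the estimator $0$. The hypothesis on $B$ asks only that the whole network can write one matrix with $O(\log N)$ bits per entry.

**Corollary.** Suppose $\Delta^2=O(K)$, $M/(L\log N)\to\infty$ and $KsL/N=o((s\wedge K)\Delta^2)$. Then $\mathcal R(B)=O(\mathcal R(\infty))$ if and only if $B=\Omega(MD/L)$.

*Proof.* The hypothesis on $N$ holds because $N\ge 2KM$. Apply Theorem 1 at the budget $\max\{B,CD\log N\}$, and use that $\mathcal R$ is nonincreasing. ∎

In this regime the whole protocol sends $O(1/L)$ bits per entry and machine. The protocol of [1] sends one real number per entry, machine and round.

The rate also improves polynomially. Take $\Sigma=I$ and columns of unit norm, each with $s/(K-1)$ equal nonzero entries. Then (1) is of order $Ks^2\log(dMK)/N$, whereas our rate is $KsL/N$.

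The next theorem needs no bound on the spectrum. Let $s_0\le s$ bound the sparsity of each column of $W^*$. A *contrast* is a vector $(x-x')/\sqrt2$ formed from two observations of the same class.

**Theorem 2.** Assume $\Sigma_{jj}\le1$ and RE$(\kappa_0,s_0)$. For $\delta\in(0,\frac12]$ put
$$\ell_\delta=\log(dK/\delta),\qquad q=C_1s_0\ell_\delta/\kappa_0^2 .$$
Let $n_0$ be an integer with $q\le n_0\le KM\lfloor b/2\rfloor$. The protocol of Section 6 collects $n_0$ contrasts on machine 1 in its first round, and otherwise exchanges $O(D)$ reals per machine and round. With probability at least $1-\delta$, its estimate after round $t$ satisfies, for all $t\ge1$,
$$\|W_t-W^*\|_F^2+\frac1s\|W_t-W^*\|_{1,1}^2\le\frac{Cs\ell_\delta}{\kappa_0^2}\Big[\frac{K+\Delta^2}N+\frac{\Delta^2}{n_0}\Big(\frac q{n_0}\Big)^{t-1}\Big].\tag{2}$$
The constants $C,C_1$ depend only on $\sigma$.

To keep the message size of [1], let machine 1 use all its contrasts and let every other machine send $K$ of them. Then $n_0=K(\lfloor b/2\rfloor+M-1)\ge\max\{n/3,KM\}$, so $n_0^2\ge KN/3$. Compared with (1), we obtain the following.

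- **Rate.** The factor $\|W^*\|_{1,1}$ is replaced by $\max_k\|w_k^*\|_\Sigma$, which is never larger.
- **Sample size.** It suffices that $n+KM\gtrsim s_0\log(dK)/\kappa_0^2$. This is linear in the sparsity, and it becomes easier as $M$ grows.
- **Rounds.** If $n_0\ge q^2$, the second term in the bracket of (2) is at most $\Delta^2/n_0^2\le 2\Delta^2/N$ at $t=3$. Thus **three rounds suffice whenever $KN\ge3q^4$, whatever the number of machines**. Likewise, $j+2$ rounds suffice if $n_0\ge q^{1+1/j}$.
- **Tuning.** The penalties are deterministic.

## 3. Preliminaries

Split each machine's data into $h=\lfloor b/2\rfloor\ge n/(3K)$ *blocks*. A block contains two observations $x_k,x_k'$ from each class. For a block, define
$$\xi_k=\frac{x_k-x_k'}{\sqrt2},\qquad\tilde\Sigma=\frac1K\sum_{k}\xi_k\xi_k^\top,\qquad\tilde U=\Big(x_k-\frac1K\sum_lx_l\Big)_{k<K}.$$
Then $\mathbb E\tilde\Sigma=\Sigma$ and $\mathbb E\tilde U=U$. Different blocks are independent. The vectors $\Sigma^{-1/2}\xi$ are independent, isotropic and $\sigma$-sub-Gaussian.

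Standard properties of the Orlicz norms $\psi_1,\psi_2$ [10, Ch. 2] give two facts.

**(F1)** $\|(\tilde U-U)_{ak}\|_{\psi_2}\le C\Sigma_{aa}^{1/2}$. Indeed, this entry is a linear combination of independent sub-Gaussian variables whose coefficient vector has norm at most 1.

**(F2)** For fixed $w$, the variable $((\xi\xi^\top-\Sigma)w)_a$ is a centered product of two sub-Gaussian variables. Its $\psi_1$ norm is therefore at most $C\Sigma_{aa}^{1/2}\|w\|_\Sigma$. By Bernstein's inequality,
$$\|((\tilde\Sigma-\Sigma)w)_a\|_{\psi_1}\le C\Sigma_{aa}^{1/2}\|w\|_\Sigma/\sqrt K .$$

## 4. Proof of Theorem 1(a)

The estimator $0$ has risk at most $\kappa(s\wedge K)\Delta^2$, so it remains to prove the other bound.

We combine multistage sparse stochastic approximation [11], unbiased rounding [12] and successive elimination [9, 13]. The difficulty is that a gradient step is dense and contracts the error only slightly. We must sparsify it with few bits while multiplying its squared error by a factor close to 1.

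Put $\nu^2=1+\Delta^2/K$ and $\gamma=1/(4\kappa^2)$. Let $\mathcal W$ be the convex set of matrices whose columns have Euclidean norm at most $\sqrt\kappa\Delta$. It contains $W^*$. Index matrix entries by $j\in[D]$, and order the blocks machine by machine.

### 4.1 Queries

A *stage* starts from a public matrix $W\in\mathcal W$ and a threshold $\theta>0$. For a large constant $A\ge1$, put
$$\ell=\lceil A\nu^2/\theta^2\rceil,\qquad\tau=\theta\sqrt{\ell/A}\ge\nu,\qquad G=\Sigma(W^*-W),\qquad V=W+G/\kappa .$$
For a fresh block, $\tilde U-\tilde\Sigma W$ has mean $G$. By (F1) and (F2), its centered entries have $\psi_1$ norm at most $C\nu$.

A *level-$i$ query* of a set $\mathcal A\subseteq[D]$ uses the next $2^i\ell$ unused blocks. A machine $m$ that holds $a_m\ge1$ of them does the following.

1. It sums $\tilde U-\tilde\Sigma W$ over these blocks and divides by $\tau\sqrt{a_m}$.
2. It rounds each entry $j\in\mathcal A$ randomly and without bias to an adjacent integer $z_{mj}$.
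3. It writes $z_{mj}$ in signed unary, using $|z_{mj}|+2$ bits.

Everyone then computes
$$\hat V_j=W_j+\frac{\tau}{\kappa2^i\ell}\sum_m\sqrt{a_m}\,z_{mj}.$$
At most $2+2^i\ell/h$ machines take part in the query.

**Lemma 3.** If $A$ is large enough, then conditionally on the past, each $j\in\mathcal A$ satisfies
$$\mathbb E\hat V_j=V_j,\qquad\operatorname{Var}\hat V_j\le\gamma2^{-i}\theta^2,\qquad\mathbb P(|\hat V_j-V_j|\ge\theta)\le e^{-2^i}.$$
The expected number of bits spent on $j$ is at most $C2^i(1+\ell/h+G_j^2/\theta^2)$.

*Proof.* The error $\kappa(\hat V_j-V_j)$ has two parts. The first is an average of $2^i\ell$ independent centered variables of $\psi_1$ norm at most $C\tau$. The second is $\tau(2^i\ell)^{-1}\sum_m\sqrt{a_m}\,\zeta_m$. Given the data, the rounding errors $\zeta_m\in[-1,1]$ are independent and centered.

Since $\sum_m a_m=2^i\ell$, the variance is at most $C\tau^2/(2^i\ell)=C\theta^2/(2^iA)$. The Bernstein and Hoeffding inequalities bound the tail probability by
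$$4\exp\big(-c2^i\min\{\ell\theta^2/\tau^2,\ \ell\theta/\tau\}\big)\le4\exp(-c2^i\sqrt A).$$
These constants do not depend on $A$, so a large $A$ gives the stated bounds.

Finally, $\mathbb E|z_{mj}|\le C+\sqrt{a_m}|G_j|/\tau\le C'+a_mG_j^2/\tau^2$. Sum this over the participating machines and use $\ell/\tau^2=A/\theta^2$. ∎

### 4.2 One stage

Let $I=\lceil\log_2L\rceil$ and $\mathcal A_0=[D]$.

1. For $i=0,\dots,I$, make a level-$i$ query of $\mathcal A_i$, and keep $\mathcal A_{i+1}=\{j\in\mathcal A_i:|\hat V_j|\ge2\theta\}$.
2. Make a fresh level-0 query of $\mathcal A_{I+1}$. Let $Y_j$ be its result for $j\in\mathcal A_{I+1}$, and let $Y_j=0$ otherwise.
3. Project $Y$ onto $\mathcal W$ by rescaling columns. Round each entry toward zero to a multiple of $\theta$. Call the result $W^+\in\mathcal W$.

The stage uses $2^{I+1}\ell\le4L\ell$ blocks.

**Lemma 4.** Let $r=\|W-W^*\|_F$. Conditionally on the past,
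$$\mathbb E\|W^+-W^*\|_F^2\le(1-2\gamma)r^2+50s\theta^2/\gamma .$$
The expected cost of the stage is at most $C(1+\ell/h)(D+Lr^2/\theta^2)$ bits.

*Proof.* Let $S$ be the support of $W^*$. Since $V-W^*=(\mathrm{Id}-\Sigma/\kappa)(W-W^*)$,
$$\|V-W^*\|_F^2\le(1-4\gamma)r^2.\tag{3}$$
If $|V_j|\le\theta$, Lemma 3 gives $\mathbb P(j\in\mathcal A_{i+1})\le e^{-2^i}$. By (3), at most $s+r^2/\theta^2$ entries have $|V_j|>\theta$. Hence
$$\mathbb E|\mathcal A_{i+1}|\le De^{-2^i}+s+r^2/\theta^2.\tag{4}$$
By Lemma 3, the expected cost is at most
$$C(1+\ell/h)\sum_{i=0}^{I+1}2^i\,\mathbb E|\mathcal A_i|+CL\|G\|_F^2/\theta^2 .$$
The cost bound follows from (4), together with $\sum_i2^ie^{-2^i}<\infty$, $sL\le D$ and $\|G\|_F\le\kappa r$.

*Entries outside $S$.* Because the last query is fresh,
$$\mathbb EY_j^2\le\mathbb P(j\in\mathcal A_{I+1})\,(V_j^2+\gamma\theta^2).$$
If $|V_j|>\theta$, this is at most $(1+\gamma)V_j^2$. Otherwise it is at most $V_j^2+\theta^2e^{-L}\le V_j^2+s\theta^2/D$.

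*Entries in $S$.* We have
$$\mathbb E(Y_j-V_j)^2\le\gamma\theta^2+V_j^2\,\mathbb P(j\notin\mathcal A_{I+1}).$$
If $|V_j|\le4\theta$, this is at most $17\theta^2$. Otherwise, elimination at level $i$ requires $|\hat V_j-V_j|>|V_j|/2$. By Chebyshev's inequality this has probability at most $4\gamma2^{-i}\theta^2/V_j^2$. Summing over $i$ shows that the bound $17\theta^2$ holds in this case too. Therefore
$$\mathbb E(Y_j-W_j^*)^2\le(1+\gamma)(V_j-W_j^*)^2+34\theta^2/\gamma .$$

Summing over all entries and using (3),
$$\mathbb E\|Y-W^*\|_F^2\le(1+\gamma)(1-4\gamma)r^2+35s\theta^2/\gamma .$$
Projection does not increase the error. Rounding does not increase the error outside $S$, and it moves each entry in $S$ by at most $\theta$. So
$$\|W^+-W^*\|_F^2\le(1+\gamma)\|Y-W^*\|_F^2+2s\theta^2/\gamma .$$
The claim follows because $(1+\gamma)^2(1-4\gamma)\le1-2\gamma$ and $\gamma\le\frac14$. ∎

### 4.3 The whole protocol

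Start from $W_0=0$. Run stage $t$ from $W_t$ with threshold $\theta_t$, where
$$R_t=(1-\gamma)^t\kappa sK\nu^2,\qquad\theta_t^2=\frac{\gamma^2R_t}{50s}.$$
Since $\|W^*\|_F^2\le R_0$, Lemma 4 and induction give $\mathbb E\|W_t-W^*\|_F^2\le R_t$.

Put $J_0=Mh/L$ and $J=\min\{J_0,hB/D\}$. For a large constant $A'\ge1$, output $W_T$, where $T$ is the first index with $R_T\le A's\nu^2/J$. Since $h\ge n/(3K)$, the risk is at most $3A'(K+\Delta^2)\psi$.

It remains to check that the data and the bits suffice. Let $\ell_t$ be the value of $\ell$ in stage $t$. The definition of $T$ and a geometric sum give
$$T\le C\log(KJ_0)\le C\log N,\qquad\sum_{t<T}\ell_t\le T+CJ/A',$$
with $C$ independent of $A'$.

*Data.* We have $J_0\ge N/(3KL)$. The hypothesis on $N$, with a large enough constant, therefore gives $T\le J_0/8$. For large $A'$, the number of blocks used is at most $4L(T+CJ/A')\le Mh$.

*Bits.* We have $LR_t/\theta_t^2\le CsL\le CD$. By Lemma 4, the expected total is at most
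$$CD\sum_{t<T}(1+\ell_t/h)\le C'D\log N+C'B/A' .\tag{5}$$
This is at most $B$ when $A'$ and the constant in the hypothesis on $B$ are large.

*Rounds.* Each query is one round, so there are $T(I+2)=O(\log N\log2L)$ rounds.

*Star network.* Here the hub must also send $W_t$ and the queried set to each participating machine. A set of $x$ entries can be encoded in $O(\phi(x+1))$ bits, where $\phi(x)=x\log(e+D/x)$ is increasing, concave and subadditive. By (4) and Jensen's inequality, $\mathcal A_{i+1}$ costs $O(D2^ie^{-2^i}+sL)$ bits on average. The set $\mathcal A_0$ and the matrix $W_0$ cost nothing.

For $t\ge1$, the matrix $W_t$ is supported on the last active set of the previous stage, which has expected size $O(s)$. Its entries are integer multiples of $\theta_{t-1}$, with multipliers bounded by $\sqrt\kappa\Delta/\theta_{t-1}\le C\sqrt N$. So $W_t$ costs $O(sL+s\log N)$ bits on average.

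Multiplying by the numbers of participants, the downlink of stage $t$ costs
$$O\big((1+\ell_t/h)(D+sL^2+sL\log N)\big).$$
Since $sL^2\le2D$, the bound (5) persists when $sL\log N\le D$. ∎

## 5. Proof of Theorem 1(b) and (c)

We reduce both parts to a Gaussian sequence problem. The next lemma follows the approach of [8, 9]. We prove it in full because we need it without logarithmic losses.

**Lemma 5.** Split $pg$ coordinates into $p$ groups of size $g$. Let $\mathcal H$ consist of the vectors that, in each group, either vanish or have a single nonzero entry $\pm a$. Let the $M$ machines observe independent $X_m\sim N(\Theta,\omega^{-1}\mathrm{Id})$. There is an absolute constant $c_0>0$ such that if
$$B\ge pg\log2M\qquad\text{and}\qquad\omega a^2\le c_0\Big(\frac{\log2g}M+\frac{pg}B\Big),$$
then every protocol of expected length at most $B$ on $\mathcal H$ satisfies
$$\max_{\Theta\in\mathcal H}\mathbb E\|\hat\Theta-\Theta\|_2^2\ge pa^2/30 .$$
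For $B=\infty$ this holds for every estimator.

*Proof.* Draw the groups $\Theta^{(i)}$ independently. Each is zero with probability $\frac12$, and otherwise is uniform on its $2g$ nonzero values. Let $\hat\alpha_i$ be the nonzero value nearest to $\hat\Theta^{(i)}$. The probability of identifying a nonzero group is
$$\pi_i=\mathbb E\Big[\frac1{2g}\sum_{\alpha}P_{\Theta+\alpha}(\hat\alpha_i=\alpha)\ \Big|\ \Theta^{(i)}=0\Big],$$
where $\alpha$ ranges over the nonzero values of group $i$. These values are at least $\sqrt2a$ apart, so the Bayes risk is at least $\frac{a^2}4\sum_i(1-\pi_i)$. It suffices to show $\frac1p\sum_i\pi_i\le2^{-1/4}$. Put $\eta=a\sqrt\omega$. One of the following two cases holds.

*Case 1: $\eta^2\le2c_0\log(2g)/M$.* The likelihood ratio of the full data under $\Theta+\alpha$ against $\Theta$ has second moment $e^{M\eta^2}$. By Cauchy–Schwarz,
$$P_{\Theta+\alpha}(\hat\alpha_i=\alpha)\le\big(e^{M\eta^2}P_\Theta(\hat\alpha_i=\alpha)\big)^{1/2}.$$
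Averaging over $\alpha$ gives $\pi_i\le(e^{M\eta^2}/2g)^{1/2}\le2^{-1/4}$ when $c_0\le\frac14$.

*Case 2: $\eta^2\le2c_0pg/B$.* Then $\eta^2\le2c_0/\log2M$, so we may assume $\eta\le\frac12$. Fix $\Theta\in\mathcal H$ and $\alpha=\pm ae_j$. Expectations and mutual informations in this step are under $P_\Theta$.

Put $Z_m=\pm\sqrt\omega(X_{mj}-\Theta_j)\sim N(0,1)$. The likelihood ratio of machine $m$ is $\Lambda(Z_m)$, where $\Lambda(z)=e^{\eta z-\eta^2/2}$. Let $f=\Lambda$ on $[-1/\eta,1/\eta]$ and $f=1$ elsewhere, and put $\bar f=f/\mathbb Ef(Z_m)$. Then
$$e^{-2}\le f\le e,\qquad|f(z)-1|\le e\eta(1+|z|),\qquad\mathbb E|f(Z_m)-\Lambda(Z_m)|\le\epsilon:=4e^{-1/(8\eta^2)}.$$
Define $Q$ by $dQ/dP_\Theta=\prod_m\bar f(Z_m)$. The last inequality gives $\mathrm{TV}(Q,P_{\Theta+\alpha})\le M\epsilon$.

Let $\Pi$ be the transcript together with the seed. Given the data and the seed, the probability of a transcript is a product with one factor per machine. Hence the $X_m$ are conditionally independent given $\Pi$. The likelihood ratio of $\Pi$ under $Q$ against $P_\Theta$ is therefore $\prod_mY_m$, where $Y_m=\mathbb E[\bar f(Z_m)\mid\Pi]$. Since $Y_m\ge e^{-3}$ and $\mathbb EY_m=1$,
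$$k_{\Theta,\alpha}:=\mathrm{KL}(P_\Theta^\Pi\,\|\,Q^\Pi)=\sum_m\mathbb E(Y_m-1-\log Y_m)\le e^3\sum_m\mathbb E(Y_m-1)^2 .$$

The variable $\bar f(Z_m)-1$ is centered with $\psi_2$ norm at most $C\eta$. The Donsker–Varadhan inequality gives, for every real $t$,
$$t(Y_m-1)\le\mathrm{KL}(P_{Z_m\mid\Pi}\,\|\,P_{Z_m})+C\eta^2t^2 .$$
Optimizing in $t$ and averaging yields $\mathbb E(Y_m-1)^2\le C\eta^2I(X_{mj};\Pi)$.

The $X_{mj}$ are independent, and given the seed the transcripts form a prefix-free set. Thus $\sum_{m,j}I(X_{mj};\Pi)\le I(X;\Pi)\le B$. Summing over all $2pg$ choices of $\alpha$,
$$\sum_\alpha k_{\Theta,\alpha}\le C\eta^2B .$$

Pinsker's inequality gives
$$P_{\Theta+\alpha}(\hat\alpha_i=\alpha)\le P_\Theta(\hat\alpha_i=\alpha)+M\epsilon+\sqrt{k_{\Theta,\alpha}} .$$
Conditioning on $\Theta^{(i)}=0$ at most doubles the expectation of a nonnegative variable. By Cauchy–Schwarz,
$$\frac1p\sum_i\pi_i\le\frac1{2g}+M\epsilon+2\sqrt{\frac{C\eta^2B}{2pg}}\le\frac12+4M(2M)^{-1/(16c_0)}+2\sqrt{Cc_0}.$$
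This is at most $\frac34$ when $c_0$ is small. ∎

Below, $K'=\lfloor K/2\rfloor$ and the data are Gaussian. We take $\mu_{2k}=-\mu_{2k-1}$ for $k\le K'$, and $\mu_K=0$ if $K$ is odd. Thus $\bar\mu=0$.

**Proof of (b).** Take $\Sigma=\mathrm{Id}$, and let $\mu_{2k-1}$ be column $k$ of $\Theta\in\mathbb R^{d\times K'}$. Put $p=\lfloor s/2\rfloor$ and $g=\lfloor dK'/p\rfloor\ge1$. Form the groups from consecutive entries, column by column, and set the remaining entries to zero. Then $D/4\le pg\le D$ and $\log2g\ge cL$.

The matrix $W^*$ contains $\Theta$ as a submatrix and has at most $2p\le s$ nonzero entries. Each column meets at most $d/g+2\le4\max\{1,p/K'\}$ groups. So the model lies in $\mathcal P$ whenever $pa^2\le(p\wedge K')\Delta^2/4$.

A sufficient statistic for machine $m$ is $X_m\sim N(\Theta,\mathrm{Id}/(2b))$. From it the machine can simulate its data with private coins. Apply Lemma 5 with $\omega=2b=2n/K$ and the largest $a$ satisfying both constraints. ∎

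**Proof of (c).** Since $K^2\le s\le D$, we have $d>K$. Put $d'=d-K'$, $p=\lfloor s/4\rfloor$ and $g=\lfloor d'K'/p\rfloor\ge1$. Again $cD\le pg\le D$ and $\log2g\ge cL$. Embed $\mathcal H$ in $\mathbb R^{d'\times K'}$ and require $pa^2\le1$.

Let $\mu_{2k-1}=(\Delta/2)e_k$. Let the noise be $(y,\Theta y+\varepsilon)$, where $y\in\mathbb R^{K'}$ and $\varepsilon\in\mathbb R^{d'}$ are independent standard Gaussian vectors. Since $\|\Theta\|_{\rm op}\le1$, the spectrum of $\Sigma$ lies in $[\frac14,4]$. Moreover,
$$\Sigma^{-1}=\begin{pmatrix}\mathrm{Id}+\Theta^\top\Theta&-\Theta^\top\\-\Theta&\mathrm{Id}\end{pmatrix}.$$
Hence $W^*$ contains $-(\Delta/2)\Theta$ as a submatrix and has at most $2(K'^2+p)\le s$ nonzero entries. Also $\|w_k^*\|_\Sigma\le\Delta$, so the model lies in $\mathcal P$.

Let $\mathsf Y_m\in\mathbb R^{n\times K'}$ collect the vectors $y$ on machine $m$, and put $\omega=16n$. The standard bound $\mathbb P(\|\mathsf Y_m\|_{\rm op}>\sqrt n+\sqrt{K'}+t)\le e^{-t^2/2}$ shows that the event
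$$\mathcal E=\{\max_m\|\mathsf Y_m\|_{\rm op}^2\le\omega\}$$
has probability at least $1-Me^{-2n}\ge\frac12$.

A machine holding $X_m\sim N(\Theta,\omega^{-1}\mathrm{Id})$ can simulate its data conditioned on $\mathcal E$. It pads the unused coordinates of $X_m$ with its own noise, and draws $\mathsf Y_m$ conditioned on $\|\mathsf Y_m\|^2_{\rm op}\le\omega$. It then forms
$$\mathsf Y_mX_m^\top+(\mathrm{Id}-\mathsf Y_m\mathsf Y_m^\top/\omega)^{1/2}E_m,$$
where $E_m$ is an independent standard Gaussian matrix. Given $\mathsf Y_m$, this is $\mathsf Y_m\Theta^\top$ plus standard Gaussian noise, as required.

Conditioning on $\mathcal E$ at most doubles the expected length and the risk. A protocol for $W^*$ with length $B$ and risk $R$ thus gives one for $\Theta$ with length at most $2B$ and risk at most $8R/\Delta^2$. Lemma 5, with the largest admissible $a$, gives $8R/\Delta^2\ge c\min\{\psi,1\}$. ∎

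## 6. Proof of Theorem 2

**The protocol.** Let $\hat U,\hat\Sigma$ be the averages of $\tilde U,\tilde\Sigma$ over all blocks. Let $H$ be the average of $\xi\xi^\top$ over the $n_0$ collected contrasts, which are chosen in advance.

Start from $W_0=0$. In round $t$, each machine receives $W_{t-1}$ and returns its local average of $\tilde U-\tilde\Sigma W_{t-1}$. Machine 1 then computes
$$W_t\in\arg\min_W\ \tfrac12\langle W,HW\rangle-\langle W,\hat U+(H-\hat\Sigma)W_{t-1}\rangle+\lambda_t\|W\|_{1,1},$$
where
$$\rho=\sqrt{q/n_0}\le1,\qquad\lambda_t=C_2\sqrt{\ell_\delta}\Big(\sqrt{\frac{K+\Delta^2}N}+\frac{\Delta\rho^{t-1}}{\sqrt{n_0}}\Big).$$
Note that $\lambda_t\ge\rho\lambda_{t-1}$. This is the update of [1–3] with a pooled Hessian. Pilot samples of this kind were used for low-dimensional models in [14].

**Concentration.** Apply (F1), (F2), Bernstein's inequality and a union bound. For large $C_2$, with probability at least $1-\delta/2$, we have for all $k$ and $t$
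$$\|Hw_k^*-\hat u_k\|_\infty\le\lambda_1/8,\qquad\|\hat\Sigma w_k^*-\hat u_k\|_\infty\le\lambda_t/8.\tag{6}$$

We control the Hessian error as a bilinear form, rather than entrywise as in [1]. For $1\le p\le s_0$, define the norm
$$|v|_p=\|v\|_\Sigma+\sqrt{\kappa_0/p}\,\|v\|_1 .$$
Note that $\kappa_0\le1$ and $|v|_p\ge|v|_{s_0}$.

We use the matrix deviation inequality ([15]; [10, §9.1]). Let $\mathsf A$ have $n'$ independent isotropic $\sigma$-sub-Gaussian rows. Let $\mathcal T$ be a subset of the Euclidean unit ball with Gaussian width $w(\mathcal T)$. Then with probability at least $1-2e^{-u^2}$,
$$\sup_{x\in\mathcal T}\big|\|\mathsf Ax\|_2-\sqrt{n'}\|x\|_2\big|\le C\sigma^2(w(\mathcal T)+u).$$

Take $\mathcal T=\Sigma^{1/2}\{v:|v|_{s_0}\le1\}$. Since $\Sigma_{jj}\le1$, its width is at most $\sqrt{2s_0\log(2d)/\kappa_0}$. Apply the inequality to the whitened contrasts defining $H$, and to those defining $\hat\Sigma$. Then pass to squared norms and polarize. For large $C_1$, with probability at least $1-\delta/2$, all $v,v'$ and $p$ satisfy
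$$\max\big\{|v^\top(H-\Sigma)v'|,\ |v^\top(H-\hat\Sigma)v'|\big\}\le C\sqrt{\frac{s_0\ell_\delta}{\kappa_0n_0}}\,|v|_p|v'|_p\le\frac{\rho\sqrt{\kappa_0}}{280}|v|_p|v'|_p.\tag{7}$$
Assume (6) and (7) from now on.

**Lemma 6.** Let $w^*$ have support $S$ of size $p\in[1,s_0]$. Suppose that
$$|\langle g,v\rangle|\le\tfrac\lambda4(\|v\|_1+\sqrt p\|v\|_\Sigma)\quad\text{for all }v.$$
Put $F(v)=\frac12v^\top Hv+\langle g,v\rangle+\lambda(\|w^*+v\|_1-\|w^*\|_1)$. Then $F(v)\le0$ implies
$$|v|_p\le35\lambda\sqrt{p/\kappa_0},\qquad\|v\|_2\le16\lambda\sqrt p/\kappa_0 .$$
In particular, $F$ has a minimizer, and every minimizer satisfies these bounds.

*Proof.* We first show that every $v$ satisfies
$$\kappa_0\|v\|_2^2\le\|v\|_\Sigma^2+4\|v\|_1^2/p.\tag{8}$$
Form $v'$ by adding independent random signs times $2\|v\|_1/p$ to the coordinates of $v$ in $S$. Then $\|v'_S\|_1\ge\|v\|_1\ge\|v'_{S^c}\|_1$, so RE applies to $v'$. Taking expectations and using $\Sigma_{jj}\le1$ gives (8).

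Now let $F(v)\le0$. The triangle inequality gives
$$\tfrac12v^\top Hv+\tfrac\lambda4\|v\|_1\le\tfrac\lambda4\sqrt p\|v\|_\Sigma+\tfrac\lambda2\big(3\|v_S\|_1-\|v_{S^c}\|_1\big).\tag{9}$$
If the last bracket is nonnegative, RE applies to $v$ and $\|v\|_1\le4\|v_S\|_1$. If it is negative, then (9) and $H\succeq0$ give $\|v\|_1\le\sqrt p\|v\|_\Sigma$, and we use (8). In both cases,
$$\kappa_0\|v\|_2^2\le5\|v\|_\Sigma^2,\qquad\|v_S\|_1\le\sqrt{p/\kappa_0}\,\|v\|_\Sigma,\qquad|v|_p\le5\|v\|_\Sigma .$$
By (7), $v^\top Hv\ge\frac12\|v\|_\Sigma^2$. Then (9) yields $\|v\|_\Sigma\le7\lambda\sqrt{p/\kappa_0}$, and both bounds follow. The set $\{F\le0\}$ is thus nonempty and compact, so a minimizer exists. ∎

**Induction over rounds.** The update separates over columns. Fix a column $w^*=w_k^*$ with $p\ge1$ nonzero entries, and let $v_t$ be its error after round $t$. Then $v_t$ minimizes $F$ with $\lambda=\lambda_t$ and
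$$g=Hw^*-\hat u_k\quad(t=1),\qquad g=\hat\Sigma w^*-\hat u_k-(H-\hat\Sigma)v_{t-1}\quad(t\ge2).$$

For $t=1$, the hypothesis of Lemma 6 follows from (6). Suppose the lemma applies at round $t-1$. Then (7) gives
$$|v^\top(H-\hat\Sigma)v_{t-1}|\le\frac{\rho\lambda_{t-1}}8\sqrt p\,|v|_p\le\frac{\lambda_t}8\big(\|v\|_1+\sqrt p\|v\|_\Sigma\big).$$
Together with (6), this verifies the hypothesis at round $t$.

If $w_k^*=0$, then by induction $g=-\hat u_k$ and $\|g\|_\infty<\lambda_t$. That column therefore stays zero.

Summing the bounds of Lemma 6 over the columns,
$$\|W_t-W^*\|_F\le16\lambda_t\sqrt s/\kappa_0,\qquad\|W_t-W^*\|_{1,1}\le35\lambda_ts/\kappa_0 .$$
This proves (2). ∎

## 7. Scope

Both protocols are tuned with bounds on the class parameters: sparsity, separation, $\sigma$, and $\kappa$ or $\kappa_0$. For $\Delta^2\gg K$, sharpness is proved only under the conditions of Theorem 1(c) with $\psi\le1$. We do not claim that the numbers of rounds are optimal. The protocol of Theorem 2 transmits a few differences of observations, so it makes no privacy claim.
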